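# A short proof of Hanke's theorem on positive scalar curvature and abelian fundamental groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanke proved that a closed, nonspin, atoral manifold of dimension at least five with abelian fundamental group Γ of odd order admits a metric of positive scalar curvature. We give a short proof of the full theorem, based on the group structure of BΓ. The geometry reduces to one warped product estimate and one identity in a Koszul complex. The algebra reduces to four relations among divided powers and Wu's formula.

## 1. Introduction

All manifolds are smooth. A *psc manifold* is a closed oriented manifold, possibly disconnected or empty, that admits a metric of positive scalar curvature. A closed oriented $d$-manifold $M$ is *$p$-atoral* if
$$\langle c_1\cup\dots\cup c_d,[M]\rangle=0\qquad\text{for all }\ell\ge1\text{ and all }c_1,\dots,c_d\in H^1(M;\mathbb Z/p^\ell).$$

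**Theorem** (Hanke [H2, Theorem 1.1]). *Let $M$ be a closed connected manifold of dimension at least $5$ whose fundamental group is abelian of odd order. Suppose that $M$ is nonspin and $p$-atoral for all primes $p$ dividing $|\pi_1(M)|$. Then $M$ admits a metric of positive scalar curvature.*

### Earlier work

Rosenberg [R] treated groups with cyclic Sylow subgroups, and Schultz [S] treated $(\mathbb Z/p)^2$. The elementary abelian case is due to Botvinnik and Rosenberg [BR1, BR2] and to Hanke [H1], who repaired a gap in their argument.

To my knowledge, the only proof of the general case is the fifty-page paper [H2]. It develops positive scalar curvature metrics on manifolds with Baas–Sullivan singularities, on their admissible products, and on their Toda brackets (§§3–5). It finds Toda bracket generators for the homology of abelian $p$-groups (§6). It then constructs homology operations from Brown–Peterson theory and identifies their common kernel, modulo $p$, with the span of generalized products of lens spaces (§7).

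### What is new

The theorem is Hanke's. The contribution here is a shorter proof, consisting of the two propositions below.

Let $G$ be a topological abelian group, so that $H_*(G;\mathbb Z/q)$ is a graded commutative ring under the Pontryagin product. Let
$$\beta_q:H_*(G;\mathbb Z/q)\to H_{*-1}(G;\mathbb Z)$$
be the Bockstein. Call a homogeneous class $\sigma$ *good* if $\beta_q\sigma=f_*[P]$ for some psc manifold $P$ and some map $f:P\to G$. In particular, reductions of integral classes are good. Let $S_q(G)$ be the subring generated by the good classes, and put
$$\Pi(G)=\sum_{q\ge2}\beta_q\big(S_q(G)\big)\subset H_*(G;\mathbb Z).$$
This subgroup is natural for continuous homomorphisms. For a finite abelian group $\Gamma$, we take $B\Gamma$ to be the realization of the nerve. It is a topological abelian group, functorially in $\Gamma$.

Write $\Omega_*(X)$ for oriented bordism, and $\Omega^+_*(X)$ for the subgroup represented by psc manifolds.

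**Proposition A.** *Let $M$ be a closed oriented manifold and $f:M\to G$ a map with $f_*[M]\in\Pi(G)$. Then $2^\nu[M,f]\in\Omega^+_*(G)$ for some $\nu\ge0$.*

**Proposition B.** *Let $p$ be an odd prime, $\Gamma$ a finite abelian $p$-group, and $M$ a closed oriented $p$-atoral manifold of dimension $d\ge1$. Then $f_*[M]\in\Pi(B\Gamma)$ for every map $f:M\to B\Gamma$.*

In proving Proposition A we never multiply two singular manifolds, and we construct positive scalar curvature only on a closed smooth manifold. In proving Proposition B we use neither Brown–Peterson theory nor formal group laws, and we do not determine which homology classes are represented by manifolds. No result of [BR1, BR2, H1, H2] is used.

Several ideas are borrowed. The use of Baas–Sullivan theory for scalar curvature goes back to Stolz and Jung (see [RS]), and Lemma 1 is a variant of a theorem of Führing [F]. Bocksteins of products are Toda brackets, which are used in [BR1] and [H2]. The lens spaces behind Lemma 3 are those of [H2, §6]. The derivations in Lemma 4 are dual to those of [H2, §7], and the proof of that lemma follows Thom's idea [T] of obstructing representability by Steenrod powers.

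### Classical results used

Besides textbook algebraic topology, we use four facts.

**(F1) The bordism theorem** ([GL], [SY]; see [RS, Theorem 4.1]). Let $M$ be a closed connected oriented manifold of dimension $d\ge5$ with nonspin universal cover, and let $f:M\to B\pi_1(M)$ be its classifying map. If $[M,f]\in\Omega_d^+(B\pi_1(M))$, then $M$ is psc.

**(F2)** The ring $\Omega_*\otimes\mathbb Z[\frac12]$ is polynomial on classes $[Q_1],[Q_2],\dots$ with $\dim Q_j=4j$ (Milnor and Novikov; see [St]). Every class of positive degree in $\Omega_*$ contains a psc manifold [GL, proof of Corollary C]. We take all $Q_j$ to be psc.

**(F3)** Oriented bordism with singularities $Q_1,Q_2,\dots$ is a homology theory. Its fundamental class map to $H_*(-;\mathbb Z)$ is an isomorphism after inverting $2$ (Baas [B]).

**(F4) Wu's formula** [MS, Theorem 19.7]. Let $p$ be odd, let $\mathrm{St}$ be the total Steenrod power, and let $U$ be the mod $p$ Thom class of an oriented vector bundle. Then $\mathrm{St}(U)=wU$, where each homogeneous component of $w$ is the reduction of an integral polynomial in the Pontryagin classes.

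### Proof of the Theorem from Propositions A and B

Let $\Gamma=\pi_1(M)$ and $d=\dim M$, and let $f:M\to B\Gamma$ be the classifying map. Since $|\Gamma|$ is odd, $M$ is orientable and its universal cover is nonspin.

We have $H_d(B\Gamma;\mathbb Z)=\bigoplus_pH_d(B\Gamma_p;\mathbb Z)$, where the $\Gamma_p$ are the Sylow subgroups. Applying Proposition B to each composite $M\to B\Gamma\to B\Gamma_p$ gives $f_*[M]\in\Pi(B\Gamma)$. By Proposition A, $2^\nu[M,f]\in\Omega_d^+(B\Gamma)$ for some $\nu$.

The class $[M,0]$ of the constant map lies in $\Omega_d^+(B\Gamma)$ by (F2). The difference $[M,f]-[M,0]$ lies in the reduced bordism group, which has odd order by the Atiyah–Hirzebruch spectral sequence. So the image of $[M,f]$ in $\Omega_d(B\Gamma)/\Omega_d^+(B\Gamma)$ is killed both by $2^\nu$ and by an odd number. It therefore vanishes, and (F1) applies. ∎

## 2. Proof of Proposition A

### 2.1. Singularities over $G$

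Let $\mathcal P=(P_i,f_i)_{i\ge1}$ be a list of closed oriented manifolds with maps $f_i:P_i\to G$, finitely many in each dimension. Repetitions are allowed. We use Baas's manifolds with singularities [B], with one change: maps to $G$ need not be constant along the $P_i$.

Thus a *$\mathcal P$-manifold* consists of compact manifolds with corners $V_I$, indexed by finite sets $I$ of indices, together with maps $F_I:V_I\to G$ and an orientation of $V=V_\emptyset$. They satisfy two conditions.

- The boundary of $V_I$ is divided into a face $\partial_0V_I$ and faces $P_i\times V_{I\cup i}$ for $i\notin I$. The $i$th face meets $\partial_0V_I$ in $P_i\times\partial_0V_{I\cup i}$. It meets the $j$th face in $P_i\times P_j\times V_{I\cup\{i,j\}}$, and the two descriptions of this corner differ by interchanging the factors $P_i$ and $P_j$.
- On the $i$th face, $F_I(y,z)=f_i(y)+F_{I\cup i}(z)$.

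As usual, the faces have collars compatible with these identifications. So the $i$th face of $V$ has a collar $U_i$ with coordinate $t_i\in[0,1)$, and
$$U_I:=\bigcap_{i\in I}U_i=\prod_{i\in I}\big([0,1)\times P_i\big)\times V_I,\qquad U_\emptyset=V.\tag{1}$$
We orient $V_I$ so that (1), with the factors in increasing order, preserves orientation. The boundary of a $\mathcal P$-manifold is $\partial_0V$, and $V$ is *closed* if $\partial_0V$ is empty. Let $\Omega_*^{\mathcal P}$ denote the resulting bordism groups.

Suppose $\mathcal P'$ is obtained from $\mathcal P$ by adding one member $P$ of dimension $m$. Then there is an exact sequence
$$\cdots\to\Omega^{\mathcal P}_{k-m}\xrightarrow{\,P\times\,}\Omega_k^{\mathcal P}\to\Omega_k^{\mathcal P'}\xrightarrow{\,V\mapsto V'\,}\Omega^{\mathcal P}_{k-m-1}\to\cdots,\tag{2}$$
where $P\times V'$ is the new face of $V$, and products are mapped to $G$ by addition.

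Baas's proof applies unchanged. A $\mathcal P'$-null-bordism of a closed $\mathcal P$-manifold $X$ is the same as a $\mathcal P$-bordism from $X$ to some $P\times V'$. A closed $\mathcal P'$-manifold is the same as a $\mathcal P$-null-bordism of some $P\times V'$. This gives exactness at the groups $\Omega_*^{\mathcal P}$. Finally, if $V'=\partial_0Y$, gluing $P\times Y$ to $V$ gives a closed $\mathcal P$-manifold $X$. The cylinder $X\times[0,1]$, with new face $P\times Y\times\{0\}$, is a $\mathcal P'$-bordism from $V$ to $X$.

### 2.2. The curvature estimate

**Lemma 1.** *Suppose all $P_i$ are psc. Then the kernel of $\Omega_*(G)\to\Omega_*^{\mathcal P}$ lies in $\Omega^+_*(G)$.*

*Proof.* Let $M=\partial_0V$, where $M$ is disjoint from the other faces of the $\mathcal P$-manifold $V$. Choose a smooth function $\rho$ on $[0,1)$ with $\rho(0)=2$, with $\rho'<0$ on $[0,\frac13)$, and with $\rho=0$ on $[\frac13,1)$. Put $\rho_i=\rho(t_i)$, extended by zero to $V$.

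The function $\sum\rho_i$ vanishes on $M$, is at least $2$ on the other faces, and has $1$ as a regular value. Hence $\{\sum\rho_i\le1\}$ is an ordinary bordism over $G$ from $M$ to the closed manifold
$$N=\Big\{\sum\rho_i=1\Big\}.$$
We show that $N$ is psc.

Choose a compactly supported smooth function $\chi:[0,1)\to[0,1]$ equal to $1$ on $[0,\frac23]$. Put $\chi_i=\chi(t_i)$, extended by zero. The functions
$$\psi_I=\prod_{i\in I}\chi_i\prod_{i\notin I}(1-\chi_i)$$
form a partition of unity subordinate to the sets $U_I$. Choose metrics $h_i$ of positive scalar curvature on $P_i$, and arbitrary metrics $g_I$ on $[0,1)^I\times V_I$. For $s\ge0$, define a metric on $V$ by
$$g(s)=\sum_I\psi_I\cdot\Big(g_I+\sum_{i\in I}e^{-2s\rho_i}h_i\Big).$$

Fix $y\in N$ and let $J=\{i: y\in U_i,\ t_i(y)\le\frac12\}$. Near $y$ we have $\chi_i=1$ for $i\in J$, so only sets $I\supset J$ contribute. We also have $\rho_i=0$ near $y$ for $i\notin J$. Therefore, near $y$, the manifold $N$ is a product $B\times\prod_{i\in J}P_i$, and the induced metric is
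$$g_B+\sum_{i\in J}e^{-2s\rho_i}h_i .$$
Here $B$ is a hypersurface in $[0,1)^J\times V_J$, the $\rho_i$ are functions on $B$, and $g_B$ does not depend on $s$. With $n_i=\dim P_i$, the scalar curvature of this warped product is
$$\sum_{i\in J}e^{2s\rho_i}\,\mathrm{scal}_{h_i}+\mathrm{scal}_{g_B}+2s\sum_{i\in J}n_i\Delta\rho_i-s^2\Big(\sum_{i\in J}n_i|\nabla\rho_i|^2+\Big|\sum_{i\in J}n_i\nabla\rho_i\Big|^2\Big).$$

Let $b$ be the number of nonempty collars $U_i$. At each point of $N$, some $\rho_i$ is at least $1/b$. By compactness there are constants $c,c'>0$, independent of $s$, such that the scalar curvature of $N$ is at least $c\,e^{2s/b}-c'(1+s^2)$. This is positive for large $s$. ∎

### 2.3. A Koszul complex

Let $C$ be the normalized integral singular chain complex of $G$. It is free as an abelian group. The shuffle cross product is natural, associative and graded commutative on the chain level [EM], so $C$ is a graded commutative differential ring.

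From now on, $\mathcal P$ consists of finitely many pairs $(P_1,f_1),\dots,(P_r,f_r)$, followed by $Q_1,Q_2,\dots$ with the zero maps. Choose a fundamental cycle $\zeta_i$ for each member of the list, and put $z_i=f_{i*}\zeta_i\in C$. Since chains are normalized, $z_i=0$ for $i>r$.

Adjoin to $C$ graded commuting variables $e_1,\dots,e_r$ with $\deg e_i=\dim P_i+1$ and $\partial e_i=z_i$. Write $e_I=\prod_{i\in I}e_i$, in increasing order. These square-free monomials span a subcomplex
$$K_r=\bigoplus_{I\subset\{1,\dots,r\}}e_I\,C .$$

**Lemma 2.** *There is a homomorphism $\Phi:\Omega_*^{\mathcal P}\to H_*(K_r)$ that sends an ordinary closed manifold $(M,f)$ to the image of $f_*[M]$ and is an isomorphism after inverting $2$.*

*Proof.* Let $V$ be a closed $\mathcal P$-manifold. By (1), the boundary orientation of the $i$th face of $V_I$ is $-\varepsilon(I,i)$ times the product orientation of $P_i\times V_{I\cup i}$. Here $\varepsilon(I,i)$ is the sign for moving $[0,1)\times P_i$ past the factors $[0,1)\times P_j$ with $j\in I$ and $j>i$. For indices at most $r$, this is the sign in $e_Ie_i=\varepsilon(I,i)\,e_{I\cup i}$.

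By downward induction on $I$, choose chains $c_I$ representing the fundamental classes of $(V_I,\partial V_I)$ such that
$$\partial c_I=-\sum_{i\notin I}\varepsilon(I,i)\;\zeta_i\times c_{I\cup i}.\tag{3}$$
This is possible because the right side is a fundamental cycle of $\partial V_I$: in its boundary, the two terms belonging to each corner cancel.

By (3), the chain
$$\sum_{I\subset\{1,\dots,r\}}e_I\cdot F_{I*}c_I$$
is a cycle in $K_r$. Let $\Phi(V)$ be its class. The same construction on a bordism, extending the choices made on its boundary, shows that $\Phi$ is well defined.

For $r=0$, the map $\Phi$ is the fundamental class map of (F3). For $r>0$, the short exact sequence
$$0\to K_{r-1}\to K_r\to e_rK_{r-1}\to0$$
gives a long exact sequence whose connecting map is multiplication by $z_r$. Under $\Phi$, taking the product with $P_r$ becomes multiplication by $z_r$, and $V\mapsto V_{\{r\}}$ becomes taking the coefficient of $e_r$, up to sign. So $\Phi$ maps (2) to this long exact sequence. The five lemma and induction on $r$ finish the proof. ∎

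*Proof of Proposition A.* Write $f_*[M]$ as a finite sum of terms $\beta_q(\sigma_1\cdots\sigma_m)$ with all $\sigma_j$ good. Here $q$ and $m$ may vary from term to term. For each occurrence of a factor $\sigma_j$ with $\beta_q\sigma_j\ne0$, put on the list a psc manifold $(P_j,f_j)$ representing $\beta_q\sigma_j$. For the other factors, read $z_j=e_j=0$ below.

Consider one term. Lift $\sigma_j$ to a chain $y_j\in C$. Then $\frac1q\partial y_j$ is homologous to $z_j$. After changing $y_j$ by $q$ times a chain, we may assume $\partial y_j=qz_j$. Each $y_j-qe_j$ is now a cycle, so
$$\frac{\partial(y_1\cdots y_m)}q=\partial\left(\frac{y_1\cdots y_m-(y_1-qe_1)\cdots(y_m-qe_m)}q\right).$$
The left side represents $\beta_q(\sigma_1\cdots\sigma_m)$, and the fraction on the right is an element of $K_r$.

Thus $f_*[M]$ vanishes in $H_*(K_r)$. By Lemma 2, some $2^\nu[M,f]$ vanishes in $\Omega_*^{\mathcal P}$. Now apply Lemma 1. ∎

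## 3. Proof of Proposition B

### 3.1. The Pontryagin ring

Write $\Gamma=\langle\gamma_1\rangle\oplus\dots\oplus\langle\gamma_n\rangle$, where $\gamma_i$ has order $q_i$ and $1<q_1\le\dots\le q_n$. Put
$$q=q_1,\qquad k_i=q_i/q,\qquad \beta=\beta_q,\qquad S=S_q(B\Gamma).$$
Call the index $i$ *small* if $k_i=1$, and *large* otherwise. If $i$ is large, then $p\mid k_i$.

Let $a_i\in H^1(B\Gamma;\mathbb Z/q)$ be the $i$th coordinate modulo $q$. Let $x_i$ be the mod $q$ reduction of the class in $H^2(B\Gamma;\mathbb Z)=\mathrm{Hom}(\Gamma,\mathbb Q/\mathbb Z)$ that sends $\gamma_i$ to $1/q_i$ and the other generators to $0$. The cohomology of cyclic groups and the Künneth formula give
$$H^*(B\Gamma;\mathbb Z/q)=\Lambda(a_1,\dots,a_n)\otimes\mathbb Z/q\,[x_1,\dots,x_n].$$
The mod $q$ Bockstein $\delta$ is the derivation with $\delta a_i=k_ix_i$ and $\delta x_i=0$. It satisfies
$$\langle\delta\omega,\sigma\rangle=\langle\omega,\beta\sigma\rangle.\tag{4}$$

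The classes $a_i$ and $x_i$ are primitive. So the dual ring $H_*(B\Gamma;\mathbb Z/q)$ is an exterior algebra on classes $u_i$ of degree $1$, tensored with a divided power algebra on classes $v_i$ of degree $2$. It has a basis of *monomials*
$$u_I\,v_1^{[m_1]}\cdots v_n^{[m_n]},$$
dual up to sign to the classes $a_I\,x_1^{m_1}\cdots x_n^{m_n}$. Here $u_I$ and $a_I$ denote products over $i\in I$. We call $\sum m_i$ the *weight* of the monomial.

The classes $u_iv_i^{[m]}$ are reductions of integral classes. In particular, $u_i$ is the reduction of $[\gamma_i]\in H_1(B\Gamma;\mathbb Z)$. We have $\beta v_i=k_i[\gamma_i]$, and the mod $q$ reduction of $\beta$ is a derivation.

Let $W$ be the span of $v_1,\dots,v_n$. For $v=\sum\lambda_iv_i\in W$, put
$$v^{[m]}=\sum_{m_1+\dots+m_n=m}\ \prod_i\lambda_i^{m_i}v_i^{[m_i]}.$$
The usual rules for divided powers hold:
$$(v+w)^{[m]}=\sum_lv^{[l]}w^{[m-l]},\qquad(\lambda v)^{[m]}=\lambda^mv^{[m]},\qquad v^{[l]}v^{[m]}=\tbinom{l+m}{l}v^{[l+m]}.$$

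Let $\pi$ be the endomorphism of $\Gamma$, and of $B\Gamma$, that kills $\gamma_1$ and fixes the other generators. We will use the following observation twice.

> (∗) If $\alpha\in H_*(B\Gamma;\mathbb Z)$ and $\pi_*\alpha=0$, then $\alpha=\beta\sigma$ for a class $\sigma$ all of whose monomials involve the index $1$.

Indeed, the reduced cellular complex of $B\langle\gamma_1\rangle$ is a sum of complexes $\mathbb Z\xrightarrow{q}\mathbb Z$, so multiplication by $q$ on it is null-homotopic. The kernel of $\pi_*$ is the homology of this complex tensored with the chains of the remaining factors. Hence $q\alpha=0$, and so $\alpha=\beta\sigma$ for some $\sigma$. Now replace $\sigma$ by $\sigma-\pi_*\sigma$.

### 3.2. Relations from lens spaces

Write $\equiv$ for congruence modulo the additive subgroup $S$. Since $S$ is a subring, congruences may be multiplied by elements of $S$.

**Lemma 3.** *The ring $S$ contains all $u_i$, all $v^{[m]}$ with $v\in W$ and $m\ne1$, and all products of two or more elements of $W$. Moreover, for $v,w\in W$ and $m\ge2$:*

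- **(R1)** $v\,w^{[m]}\equiv-w\,v^{[m]}$.
- **(R2)** $p\,v\,w^{[m]}\equiv0$.
- **(R3)** $v_ju_i\equiv-k_j\,v_iu_j$ *if $i$ is small.*
- **(R4)** $v_1v_j^{[m]}\equiv0$ *if $j$ is large.*

*Proof.* The $u_i$ are reductions of integral classes, so they are good.

Let $v=\sum\lambda_iv_i$, and write $a,x$ for the cohomology generators of a cyclic group. The homomorphism $\mathbb Z/q\to\Gamma$ with $1\mapsto\sum\lambda_ik_i\gamma_i$ pulls $x_i$ back to $\lambda_ix$ and each $a_ia_j$ back to $0$. So it sends the class dual to $x^m$ to $v^{[m]}$. The group $H_{2m-1}(B\mathbb Z/q;\mathbb Z)$ is generated by the lens space $S^{2m-1}/(\mathbb Z/q)$, which is psc for $m\ge2$. Hence $v^{[m]}$ is good for $m\ge2$.

The polarization identities
$$vw=(v+w)^{[2]}-v^{[2]}-w^{[2]},$$
$$vww'=(v+w+w')^{[3]}-(v+w)^{[3]}-(v+w')^{[3]}-(w+w')^{[3]}+v^{[3]}+w^{[3]}+w'^{[3]}$$
show that products of two or three elements of $W$ lie in $S$. Longer products are products of these.

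(R1) Expand $(v+w)^{[m+1]}\in S$. All terms other than $v\,w^{[m]}$ and $v^{[m]}w$ lie in $S$.

(R2) Applying (R1) to $(v,pw)$ and to $(v,w)$ gives $p^mv\,w^{[m]}\equiv-p\,w\,v^{[m]}\equiv p\,v\,w^{[m]}$. The number $1-p^{m-1}$ is a unit modulo $q$.

(R3) The class $u_iv_j+k_jv_iu_j$ is the reduction of the integral class $\beta(v_iv_j)$, so it is good.

(R4) We work in the subgroup $\langle\gamma_1,\gamma_j\rangle$. The homomorphism $\mathbb Z/q_j\to\langle\gamma_1,\gamma_j\rangle$ with $1\mapsto\gamma_1+\gamma_j$ pulls $a_1,x_1,x_j$ back to $a,k_jx,x$. Let $L$ be the image of the fundamental class of $S^{2m+1}/(\mathbb Z/q_j)$, oriented so that $ax^m$ evaluates to $1$. By (∗), $L-\pi_*L=\beta\sigma$ for some $\sigma$ of degree $2m+2$. This $\sigma$ is good.

The monomials of degree $2m+2$ have the form $(u_1v_1^{[l]})(u_jv_j^{[m-l]})$ or $v_1^{[l]}v_j^{[m+1-l]}$. All of them lie in $S$, except possibly $v_1v_j^{[m]}$ and $v_1^{[m]}v_j$. For $l\ge1$, formula (4) gives
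$$\langle x_1^lx_j^{m+1-l},\sigma\rangle=\langle a_1x_1^{l-1}x_j^{m+1-l},\,L-\pi_*L\rangle=k_j^{\,l-1}.$$
Hence $0\equiv\sigma\equiv v_1v_j^{[m]}+k_j^{m-1}v_1^{[m]}v_j$. The last term lies in $S$ by (R2). ∎

### 3.3. A constraint on fundamental classes

On $H^*(B\Gamma;\mathbb F_p)=\Lambda(a_1,\dots,a_n)\otimes\mathbb F_p[x_1,\dots,x_n]$, define odd derivations $D_\kappa$, for $\kappa\ge0$, by
$$D_\kappa a_i=k_i\,x_i^{p^\kappa},\qquad D_\kappa x_i=0.$$
Thus $D_\kappa a_i=0$ if $i$ is large. The derivation $D_0$ is the mod $p$ reduction of $\delta$, so its image consists of reductions of integral torsion classes.

**Lemma 4.** *For every closed oriented manifold $M$ and every map $f:M\to B\Gamma$, we have $\langle D_\kappa\omega,f_*[M]\rangle=0$ for all $\kappa\ge0$ and all $\omega\in H^*(B\Gamma;\mathbb F_p)$.*

*Proof.* Embed $M$ in a sphere, and write $\mathrm{St}(U)=wU$ for the Thom class of the normal bundle, as in (F4). The operation $\mathrm{St}$ is the identity on the cohomology of the sphere. So for $y\in H^*(M;\mathbb F_p)$, the classes $yU$ and $\mathrm{St}(y)\,wU$ have the same pullback under the collapse map. That is,
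$$\langle y,[M]\rangle=\langle\mathrm{St}(y)\,w,[M]\rangle .$$

Put $D=\sum_{\kappa\ge0}(-1)^\kappa D_\kappa$, with values in the product of all the cohomology groups. We have $\mathrm{St}(a_i)=a_i$ and $\mathrm{St}(x_i)=x_i+x_i^p$. Therefore
$$\mathrm{St}(Da_i)=k_i\sum_{\kappa\ge0}(-1)^\kappa\big(x_i^{p^\kappa}+x_i^{p^{\kappa+1}}\big)=k_ix_i=D_0\,\mathrm{St}(a_i).$$
Both $\mathrm{St}\circ D$ and $D_0\circ\mathrm{St}$ kill the $x_i$, and they obey the same product rule. Hence they are equal, and
$$\langle f^*D\omega,[M]\rangle=\langle f^*(D_0\,\mathrm{St}\,\omega)\cdot w,[M]\rangle .$$
The right side vanishes, because the class being evaluated is the reduction of an integral torsion class. For homogeneous $\omega$, the classes $D_\kappa\omega$ have distinct degrees, so each of them vanishes on $f_*[M]$. ∎

### 3.4. Completion of the proof

We prove Proposition B by induction on $n$. For the trivial group there is nothing to prove, since $d\ge1$. By induction, $(\pi f)_*[M]\in\Pi(B\Gamma)$. By (∗),
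$$\alpha:=f_*[M]-(\pi f)_*[M]=\beta\sigma,$$
where every monomial of $\sigma$ involves the index $1$. It suffices to show that $\sigma\in S$. We treat the monomials by weight. Those of weight $0$ are products of the $u_i$ and lie in $S$.

**Weight one.** Let $\sigma_1$ be the part of $\sigma$ of weight $1$, a combination of monomials $u_Iv_j$. Then $\beta\sigma_1$ is a combination of the Pontryagin products $\prod_{j\in J}[\gamma_j]$ with $1\in J$ and $|J|=d$. Each of these is killed by $q$. Modulo $q$, its coefficient is, up to sign,
$$\langle a_J,\beta\sigma_1\rangle=\langle\delta a_J,\sigma_1\rangle=\langle\delta a_J,\sigma\rangle=\langle a_J,\alpha\rangle .$$
The middle equality holds because $\delta a_J$ is linear in the $x_i$. The last term is zero because $M$ is $p$-atoral. So $\beta\sigma_1=0$, and $\sigma_1\in S$.

**Weight at least two.** If $m=\sum m_\kappa p^\kappa$ is the base $p$ expansion, then
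$$\prod_\kappa\big(v^{[p^\kappa]}\big)^{m_\kappa}=\frac{m!}{\prod_\kappa(p^\kappa!)^{m_\kappa}}\;v^{[m]},$$
and the coefficient is prime to $p$ by Legendre's formula. So every monomial is, up to a unit, a word in the letters $u_i$, $v_i$, and $v_i^{[p^\kappa]}$ with $\kappa\ge1$.

By Lemma 3, such a word lies in $S$ unless exactly one of its letters has the form $v_i$. It remains to consider words
$$\theta=v_{j_0}\,v_{j_1}^{[p^{\kappa_1}]}\cdots v_{j_t}^{[p^{\kappa_t}]}\,u_{j_{t+1}}\cdots u_{j_s},\qquad t\ge1,\quad1\le\kappa_1\le\dots\le\kappa_t,\tag{5}$$
in which the index $1$ occurs. All letters except the first lie in $S$, so Lemma 3 has the following consequences.

**(a)** $p\theta\equiv0$. This is (R2).

**(b)** Interchanging $j_0$ and $j_l$ changes the sign of $\theta$ modulo $S$, provided that $1\le l\le t$ or that both indices are small. This is (R1) and (R3).

**(c)** If one of $j_0,\dots,j_t$ is large, then $\theta\equiv0$. Indeed, by (b) we may assume that $j_0$ is large. The index $1$ then occurs in another letter. If that letter is $v_1^{[p^\kappa]}$, use (R1) and (R4). If it is $u_1$, then (R3) makes $\theta$ congruent to $-k_{j_0}$ times another word of the form (5), and (a) applies.

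Suppose now that $\theta\notin S$. By (c), the indices $j_0,\dots,j_t$ are small. By (b), any permutation of the positions carrying small indices multiplies $\theta$ by its sign, modulo $S$. Since $2$ is invertible, no transposition of these positions can fix $\theta$. So the small indices are distinct, and so are the $\kappa_l$. The large indices occur only in letters $u_j$, so they are distinct too.

Call a word (5) *special of type* $(J;\kappa_1,\dots,\kappa_t)$ if its indices are distinct and form the set $J$, the indices $j_0,\dots,j_t$ are small, and $\kappa_1<\dots<\kappa_t$. A special word is a basis monomial up to sign. We have shown that $\sigma$ is congruent to the sum of its special terms.

Fix a type and a special word $\theta$ of that type. The other special words of that type are $\pm\tau\theta$, where $\tau$ permutes the small elements of $J$. They satisfy $\tau\theta\equiv\mathrm{sgn}(\tau)\,\theta$. Put
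$$\xi=\pm D_0D_{\kappa_1}\cdots D_{\kappa_t}\,a_J .$$
By the Leibniz rule, $\xi$ is a signed sum of the duals of the special monomials of this type, each occurring once. Choose the sign so that $\langle\xi,\theta\rangle=1\in\mathbb F_p$.

Each $\tau$ is induced by an automorphism of $\Gamma$, commutes with the $D_\kappa$, and multiplies $a_J$ by $\mathrm{sgn}(\tau)$. Hence $\langle\xi,\tau\theta\rangle=\mathrm{sgn}(\tau)$. Together with (a), this shows that the terms of $\sigma$ of this type add up to $\langle\xi,\sigma\rangle\,\theta$ modulo $S$.

Finally, since $t\ge1$, formula (4) and Lemma 4, applied to $f$ and to $\pi f$, give
$$\langle\xi,\sigma\rangle=\pm\langle D_{\kappa_1}\cdots D_{\kappa_t}a_J,\ \alpha\rangle=0.$$
Thus $\sigma\in S$. This proves Proposition B, and with it the Theorem. ∎
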